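# Resolution into waltzing peakon couples in the cross-coupled Camassa–Holm equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behaviour of the cross-coupled Camassa–Holm (CCCH) system when its two momenta are arbitrary nonzero, nonnegative finite measures. Every such solution resolves into a finite or infinite train of waltzing peakon couples. The couples are ordered by mean speed and carry all of the energy. Neither smallness nor integrability is assumed. If the data consist of $M$ positive peakons of one type and $N$ of the other, exactly $\min(M,N)$ couples emerge and the other $|M-N|$ peakons come to rest. This proves a conjecture of Cotter, Holm, Ivanov and Percival and excludes bound states of three positive peakons. The main tool is a monotone functional that weights the energy by its travel time to the leading edge of the wave. We close with some open problems.

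## 1 Introduction

### 1.1 Purpose and scope of the paper

This paper concerns the CCCH system
$$m_t+(vm)_x+v_xm=0,\qquad n_t+(un)_x+u_xn=0,\tag{1}$$
where $u=K*m$, $v=K*n$ and $K(x)=\tfrac12e^{-|x|}$. For $m=n$ it reduces to the Camassa–Holm (CH) equation [2].

Cotter, Holm, Ivanov and Percival [1] introduced (1) and found its waltzing couples, in which two peakons of opposite type travel together and repeatedly pass through each other. Their simulations showed inelastic collisions and exchanges of partners. They conjectured that positive multi-peakons end as a chain of couples ordered by mean speed, with the unpaired peakons left behind. They also left open whether three peakons can travel together. We settle both questions, and prove resolution into couples for all nonnegative data of finite total momentum, including smooth data.

**Earlier work on CCCH and CH.** Later studies of (1) treat persistence of support [3], and local well-posedness and blow-up criteria [4]. We know of no previous theorem on the long-time behaviour of interacting couples. For CH, Eckhardt and Teschl [5] proved resolution into peakons by inverse spectral theory. Peakons with internal oscillations also occur in a Clifford algebra version of CH, whose two-peakon problem is analysed in [6]. No Lax pair is known for (1).

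The closest work in method is that of Molinet [7, 8]. He proved a Liouville theorem for the $b$-family, and asymptotic stability of CH and Degasperis–Procesi peakons, within the scheme of Martel and Merle [9]. We borrow the use of limit solutions and of almost monotone weighted momenta from these papers. Lemma 9 adapts Molinet's argument that limit solutions have support bounded on the right. The new ingredients are the travel-time functional of Section 3 and the persistence argument of Section 5, which replaces orbital stability.

### 1.2 Solutions, couples and the resolution theorems

**Solutions.** A *solution* is a vaguely continuous pair $(m(t),n(t))$ of nonnegative measures of bounded total mass such that, for all $g\in C_c^1(\mathbb R)$,
$$\begin{aligned}\frac d{dt}\int g\,dm&=\iint\big(g'(x)+\sigma g(x)\big)K(x-y)\,m(dx)\,n(dy),\\ \frac d{dt}\int g\,dn&=\iint\big(g'(y)-\sigma g(y)\big)K(x-y)\,m(dx)\,n(dy).\end{aligned}\tag{2}$$
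Here $\sigma(t,x,y)\in[-1,1]$ is some Borel function equal to $\operatorname{sgn}(x-y)$ for $x\ne y$. Its diagonal values matter only when atoms of the two types coincide.

This class contains the classical solutions with nonnegative integrable momenta and the positive peakon solutions of [1]. All nonnegative finite data have a global solution (Section 2), and our theorems hold for every solution. The total momentum, or *mass*, and the energy
$$P=\int d(m+n),\qquad H=\int v\,dm=\int u\,dn$$
are conserved. A *limit* of solutions always means a vague limit, locally uniform in time.

**Couples.** A *couple* is a solution $(m_1\delta_q,n_1\delta_r)$ with $m_1,n_1>0$. Its mass is $\mathcal M=m_1+n_1$ and its energy is $E=m_1n_1K(q-r)$. It obeys
$$\dot q=E/m_1,\qquad \dot r=E/n_1,\qquad \dot m_1=-\dot n_1=\sigma E .$$
Let $a\ge b$ be the roots of $s^2-\mathcal Ms+2E$. If $a>b$, the peaks cross at time intervals $(a-b)/E$, and the weights at a crossing are $a$ and $b$ [1]. Since $d\log m_1=\sigma\,dq$, the peaks advance by $\log(a/b)$ between crossings. The mean speed is therefore
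$$c(\mathcal M,E)=E\,\frac{\log(a/b)}{a-b}\le\sqrt{E/2}.\tag{3}$$
If $a=b$, the conservation laws force $q=r$, and the couple is the CH peakon of speed $c=a/2$.

**Theorem 1.** *Let $(m,n)$ be a solution on $[0,\infty)$ with $m,n\neq0$. There are $J\in\{1,2,\dots,\infty\}$ and, for each integer $1\le j\le J$, constants $\mathcal M_j,E_j>0$ and a Lipschitz curve $X_j$ with the following properties.*

*(i) Every limit of translates $(m,n)(t_k+t,X_j(t_k)+x)$ with $t_k\to\infty$ is a couple of mass $\mathcal M_j$ and energy $E_j$.*

*(ii) $X_j(t)/t\to c_j=c(\mathcal M_j,E_j)$ and $X_j-X_{j+1}\to\infty$. In particular $c_1\ge c_2\ge\dots>0$.*

*(iii) $\sum_jE_j=H$ and $\sum_j\mathcal M_j\le P$.*

*(iv) There are couple states $(m_j(t)\delta_{q_j(t)},n_j(t)\delta_{r_j(t)})$ of mass $\mathcal M_j$ and energy $E_j$, with $q_j-X_j$ bounded, such that for every $\beta>0$*
$$\Big\|u-\sum_jm_jK(\cdot-q_j)\Big\|_{H^1(\beta t,\infty)}+\Big\|v-\sum_jn_jK(\cdot-r_j)\Big\|_{H^1(\beta t,\infty)}\to0 .$$

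**Theorem 2.** *Suppose that $m=\sum_{a=1}^Mm_a\delta_{q_a}$ and $n=\sum_{b=1}^Nn_b\delta_{r_b}$, with positive weights, $M,N\geq 1$, $q_1>\dots>q_M$ and $r_1>\dots>r_N$. Then $J=\min(M,N)$, and the $j$-th couple consists of the peakons at $q_j$ and $r_j$:*
$$m_j+n_j\to\mathcal M_j,\qquad m_jn_jK(q_j-r_j)\to E_j,\qquad q_j/t\to c_j .$$
*The other $|M-N|$ peakons converge exponentially fast to distinct positions and positive weights.*

For $(M,N)=(2,1)$, the peakon at $q_2$ is thus always abandoned.

### 1.3 Main content of the paper

Section 2 derives the transport laws for mass and energy.

Section 3 introduces the monotone functional and proves a Liouville theorem.

Section 4 finds a leading couple along a sequence of times.

Section 5 shows that the leading couple persists.

Section 6 assembles the train and proves Theorem 1.

Section 7 treats the $(M,N)$-peakon solutions and proves Theorem 2.

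Section 8 lists open problems.

## 2 Transport of mass and energy

Write $\mu=m+n$. From now on $P$ bounds the mass of every solution considered, so that
$$|u_x|\le u,\qquad|v_x|\le v,\qquad u+v\le P/2 .$$
Each statement about $m$ has a counterpart for $n$. The letters $c,C$ denote positive constants.

**Particles.** Let $\varphi$ and $\psi$ be the flows of the Lipschitz fields $v$ and $u$. Their trajectories are the *$m$-particles* and *$n$-particles*. Duhamel's formula for the continuity equation turns (2) into
$$\begin{aligned}m(t)&=\varphi_{t\#}(w\,m(0)),&\partial_t\log w&=\int\sigma(\varphi,y)K(\varphi-y)\,n(dy),\\ n(t)&=\psi_{t\#}(z\,n(0)),&\partial_t\log z&=-\int\sigma(x,\psi)K(x-\psi)\,m(dx).\end{aligned}\tag{4}$$
Particles move to the right and keep their order within each type. Also $|\partial_t\log w|\le\dot\varphi\le P/2$. Atoms are neither created nor destroyed in finite time.

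**Energy.** For almost every $t$ we have $\frac d{dt}|\varphi-\psi|=\sigma\,(\dot\varphi-\dot\psi)$, because both sides vanish almost everywhere on $\{\varphi=\psi\}$. Hence, with $x=\varphi$ and $y=\psi$,
$$\begin{aligned}\frac d{dt}\log\big[wzK(x-y)\big]={}&\int\big(\sigma(x,y')-\sigma(x,y)\big)K(x-y')\,n(dy')\\&+\int\big(\sigma(x,y)-\sigma(x',y)\big)K(x'-y)\,m(dx').\end{aligned}\tag{5}$$
The function $\nu(x)=\frac12\int\sigma(x,y)\,n(dy)$ is nondecreasing. Define the nonnegative quantities
$$A(x)=\int_{x'<x}K(x-x')\big(\nu(x)-\nu(x')\big)m(dx'),\qquad B(x)=\int_{x'>x}K(x-x')\big(\nu(x')-\nu(x)\big)m(dx').$$

Multiply (5) by $wzK(x-y)$ and integrate over the $n$-particles. The first term drops out by antisymmetry. The second integrand vanishes unless $y$ lies between $x$ and $x'$, and there $K(x-y)K(x'-y)=\frac12K(x-x')$. The same calculation applies at a fixed point $x$, where the first term is absent. We obtain
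$$\frac d{dt}\big[w\,v(\varphi)\big]=w\,(A-B)(\varphi),\qquad v_t=A-B,\qquad|v_t|\le Pv.\tag{6}$$
If $S$ is the set of $m$-particles ahead of a given one, it follows that
$$\frac d{dt}\int_Sv\,dm=\iint_{x\notin S,\ x'\in S}K(x'-x)\big(\nu(x')-\nu(x)\big)\,m(dx)\,m(dx')\ge0.\tag{7}$$
Thus energy passes only forwards through the particles. Integrating (6) over all particles shows that $H$ is conserved.

**Mass.** For a point $s$ that is not an atom, the integral of $K(x-y)\,m(dx)\,n(dy)$ over the pairs separated by $s$ equals $(uv-u_xv_x)(s)$. Adding the equations (2) and integrating by parts therefore gives
$$\frac d{dt}\int g\,d\mu=\int\big[g'(3uv+u_xv_x)+g''(uv)_x\big]dx .$$
In particular $P$ is conserved. For bounded $g$ with $g'\ge0$ and $|g''|\le g'/2$ we get
$$\int g'uv\,dx\le\frac d{dt}\int g\,d\mu\le5\int g'uv\,dx.\tag{8}$$
Let $\theta(x)=(1+e^{-x/2})^{-1}$, and let $\ell(t)$ be a line of slope $\gamma>0$. Since $\int\theta'd\mu\ge\frac12\int\theta'(u+v)dx$,
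$$\frac d{dt}\int\theta(x-\ell)\,d\mu\le\int\theta'(x-\ell)\Big[5uv-\frac\gamma2(u+v)\Big]dx.\tag{9}$$
The bracket is nonpositive wherever $\min(u,v)\le\gamma/10$.

**Lemma 1.** *Every sequence of solutions of mass at most $P$ has a subsequence converging to a solution. The velocities and flows converge locally uniformly.*

*Proof.* By (2) the sequence is equicontinuous in time for the vague topology, so a subsequence converges. Since $K\in C_0$, the uniformly Lipschitz velocities converge locally uniformly, and so do their flows. Along a further subsequence the measures $\sigma_kK\,m_k\otimes n_k\,dt$ converge. Their limit is dominated by $K\,m\otimes n\,dt$, and its density is $\operatorname{sgn}(x-y)$ off the diagonal. This density is the required $\sigma$. The decay of $K$ allows passage to the limit in (2). ∎

The same argument proves existence. Replace $K$ by $\frac12e^{-\sqrt{x^2+\delta^2}}$, $\sigma$ by $(x-y)/\sqrt{(x-y)^2+\delta^2}$, and the data by finitely many atoms. The resulting smooth differential equations preserve positivity and mass, so their solutions are global. Then pass to the limit.

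The next two lemmas estimate the energy and the mass that a group of particles receives from behind.

**Lemma 2.** *Let $T=4P/\varepsilon$. Suppose that during $[0,T]$ a set $I$ of $m$-particles stays in $|x|\le R$ and satisfies $\int_Iv\,dm\ge\varepsilon$. There is $L_0(\varepsilon,R,P)$ such that every $m$-particle with $x(0)\le-L_0$ stays to the left of $-R-2$ and satisfies*
$$\int_0^T\!\!\int_I\big(\nu(x')-\nu(x(t))\big)\,m(dx')\,dt\ge P .$$

*Proof.* For $x<x'$,
$$\nu(x')-\nu(x)\ge\frac12\int_{y>x}\big(1+\sigma(x',y)\big)n(dy)\ge\int\big(1+\sigma(x',y)\big)K(x'-y)\,n(dy)-Pe^{x-x'} .$$
By (4), the integral of the right side over $I$ is at least $\varepsilon/2+\frac d{dt}m(I)$ when $L_0$ is large. Now integrate in time. ∎

**Lemma 3.** *At time $0$ divide all particles into a front group $x>a$ and a rear group $x\le a$. Put $\rho=\int_{x\le a}e^{x-a}\,d\mu(0)$. During $[0,T]$ the mass of the front group changes by at most $C(P,T)\,\rho\,(u+v)(0,a)$.*

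*Proof.* In (4), the contributions of pairs within the front group cancel. The rest is bounded by the integral of $K$ over pairs with one particle in each group. Up to a factor $C(P,T)$, this integral may be evaluated at time $0$, where $K(x-y)=\frac12e^{y-a}e^{a-x}$ for $y\le a<x$. ∎

## 3 A monotone energy at the leading edge

Suppose that $m,n\ne0$, and let $q(t)$ be an $m$-particle with no $m$-mass to its right. Put $\lambda=2P$ and
$$\tau(x)=\int_x^q\frac{dy}{v(y)},\qquad\chi=e^{-\lambda\tau},\qquad G=\int\chi v\,dm .$$
Let $\tilde G$ be the corresponding functional for $n$. Since $\partial_x\log(\chi v)\ge 2P/v-1\ge3$,
$$(\chi v)(x)\le e^{3(x-y)}(\chi v)(y)\qquad(x\le y\le q).\tag{10}$$
Hence $G\le2u(q)v(q)$, and so
$$u(q),\,v(q)\ge G/P.\tag{11}$$

**Lemma 4.** *$G$ is nondecreasing, and*
$$\dot G\ge\lambda\iiint_{x<y<x'}\frac{\chi(y)}{v(y)}\big(1-e^{2(x-y)}\big)K(x'-x)\big(\nu(x')-\nu(x)\big)\,m(dx)\,m(dx')\,dy.\tag{12}$$

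*Proof.* Along an $m$-particle, both endpoints of the integral $\tau$ move with velocity $v$. Therefore
$$\dot\tau=-\int_x^q(A-B)\,v^{-2}dy .$$
We have $|\dot\tau|\le P\tau$, so $G$ may be differentiated under the integral. Put
$$u_L(y)=\int_{x<y}K(y-x)\,m(dx),\qquad u_R(y)=\int_{x>y}K(y-x)\,m(dx),\qquad Z(y)=\int_{x<y}\chi v\,dm .$$
By (6),
$$\dot G=\iint_{x<x'}\big(\chi(x')-\chi(x)\big)K(x'-x)\big(\nu(x')-\nu(x)\big)m(dx)\,m(dx')+\lambda\int_{-\infty}^qZ\,(A-B)\,v^{-2}dy .$$
In the first term write $\chi(x')-\chi(x)=\lambda\int_x^{x'}(\chi/v)\,dy$ and $K(x'-x)=2K(x'-y)K(y-x)$, and split the increment of $\nu$ at $y$. This gives
$$\dot G=\lambda\int_{-\infty}^q\big[(2\chi vu_R+Z)A+(2\chi vu_L-Z)B\big]v^{-2}dy.\tag{13}$$
By (10),
$$(2\chi vu_L-Z)(y)\ge(\chi v)(y)\int_{x<y}e^{x-y}\big(1-e^{2(x-y)}\big)m(dx)\geq 0.\tag{14}$$
Insert (14) in (13), discard $ZA$, and recombine the two increments of $\nu$. The result is (12). ∎

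**Lemma 5 (Liouville property).** *If the solution is defined for all $t\in\mathbb R$ and $G$ is constant, then $m$ is a single atom at $q$.*

*Proof.* Suppose that $x_-=\inf\operatorname{supp}m<q$, where $x_-=-\infty$ is allowed. On $(x_-,q)$ the coefficients of $A$ and $B$ in (13) are positive. So $A=B=0$ there, almost everywhere in space and time.

It follows that $n$ has no mass in $(x_-,q)$. It also follows that $\sigma(q,q)=-1$ when both momenta have an atom at $q$, and $\sigma(x_-,x_-)=1$ when both have an atom at $x_-$.

By continuity, each particle in the support of $n$ satisfies either $\psi\ge q$ for all time or $\psi\le x_-$ for all time. By (4), $ze^{-\psi}$ is constant in the first case and $ze^{\psi}$ is constant in the second. By (11), $q\to\pm\infty$ as $t\to\pm\infty$. Thus $z\to\infty$ in one of the two time directions. The mass is bounded, so $n=0$, a contradiction. ∎

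**Proposition 6.** *Consider a solution on $\mathbb R$ whose momenta are nonzero and have supports bounded above. Let $q$ and $r$ be the right endpoints of the supports.*

*(a) Every limit of translates by $(t_k,q(t_k))$ with $t_k\to+\infty$ is a couple of energy $E_+=G(+\infty)=\tilde G(+\infty)$.*

*(b) If $G$ and $\tilde G$ are bounded below by a positive constant, the same holds for $t_k\to-\infty$, with energy $E_-=G(-\infty)=\tilde G(-\infty)\le E_+$.*

*(c) In case (b), the masses of any such limit couples satisfy*
$$\mathcal M_+-\mathcal M_-\le C_0\,(E_+-E_-),$$
*where $C_0$ depends only on $P$ and on a positive lower bound for $E_-$. If $E_+=E_-$, the solution is itself a couple.*

*Proof.* If $q>r$, then (11) gives $G/P\le v(q)\le\frac P2e^{r-q}$, and $\tilde G$ gives the corresponding bound when $r>q$. So $|q-r|$ is bounded along the sequences considered. The momenta of a limit solution are nonzero by (11). By Lemma 1 and (10), $G$ and $\tilde G$ pass to the limit, where they are constant. Lemma 5 now proves (a) and (b). It also proves the last assertion of (c).

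For the inequality in (c), let $\varepsilon\le E_-$ and $T=8P/\varepsilon$. By (10) there is $R_2(\varepsilon,P)$ such that the $m$-particles in $[q-R_2,q]$ at time $jT$ carry energy at least $\varepsilon/2$. Call this set $I$. By (7) its energy stays at least $\varepsilon/2$ afterwards. The same holds for $n$ near $r$.

Put $a_j=q(jT)-L_0$, with $L_0$ large enough for Lemma 2 to apply to both types. Let $\rho_j$ be the quantity of Lemma 3 at $(jT,a_j)$. In (12), keep only $x'\in I$, $y\in(x'-1,x')$, and $x$ in the rear group. For these $y$, (11) and $|v_x|\le v$ give $\chi/v\ge c$. By Lemma 2, $G+\tilde G$ increases by at least $c\rho_j$ during $[jT,(j+1)T]$.

During the same interval, the mass to the right of the current point $a_j$ increases by at most $C\rho_j$. Indeed, Lemma 3 controls the front group. A rear particle that ends beyond $a_{j+1}\ge a_j$ must start within $PT/2$ of $a_j$, and such particles have mass at most $C\rho_j$.

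Now sum over $j$. We may take the $t_k$ to be multiples of $T$, since a bounded time shift does not change the mass of a limit couple. For large $L_0$ the limit couples lie to the right of the points $a_j$, and (c) follows. ∎

## 4 Emergence of a leading couple

Fix the solution of Theorem 1. We remove couples one at a time, starting from the right.

A *cut* is a Lipschitz curve $Y$ with $\inf\dot Y>0$ such that $(u+v)(t,Y(t))\to0$ and the limits
$$c_Y=\lim\frac{Y}t,\qquad\mathcal M_Y=\lim\mu\big(t,(Y,\infty)\big),\qquad E_Y=\lim\int_{x>Y}v\,dm$$
exist. The mass within any fixed distance of a cut tends to zero, so $\int_{x>Y}u\,dn\to E_Y$ as well.

The line $Y_0=4Pt$ is a cut with $\mathcal M_{Y_0}=E_{Y_0}=0$. Indeed, by (9), $\int\theta(x-3Pt-a)\,d\mu$ is nonincreasing for every $a$, and it is initially small when $a$ is large.

For any cut, integration by parts gives
$$H-E_Y\le2\liminf_{t\to\infty}\int_{x<Y}uv\,dx.\tag{15}$$

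**Lemma 7.** *For $\beta>0$,*
$$\limsup_{t\to\infty}\frac1t\int_0^t\!\!\int_{x<\beta s}uv\,dx\,ds\le\beta P .$$
*Consequently $H-E_Y\le2Pc_Y$.*

*Proof.* By (8), $\int(1-\theta(x+R))\,d\mu$ is nonincreasing. Hence $\int_{x<-2R}uv\,dx$ is small for large $R$, uniformly in time. Apply (8) again with $g'=\exp(-\frac12\operatorname{dist}(x,[-2R,\beta t]))$. This bounds the integral of $uv$ over $[0,t]\times[-2R,\beta t]$ by $P(\beta t+2R+4)$, which proves the first claim. For the second, use (15) and any $\beta>c_Y$. ∎

Fix a cut $Y$ and a number $\gamma$ with $0<2\gamma\le\inf\dot Y$. Call $(t,x)$ *hot* if $x\le Y(t)$ and $\min(u,v)(t,x)\ge\gamma/10$.

**Lemma 8.** *Let $X$ be a Lipschitz curve on $[t_1,t_2]$ with $\dot X\ge2\gamma$ and with no hot point to its right. Then for $R\ge0$*
$$\mu\big(t_2,(X(t_2)+R,Y(t_2))\big)\le Ce^{-R/4}+\omega(t_1)+\mu\big(t_1,(X(t_1),Y(t_1))\big),$$
*where $C$ and $\omega$ do not depend on $X$, $t_2$ or $R$, and $\omega(t)\to0$ as $t\to\infty$. The last term may be omitted if $X(t_2)-\gamma(t_2-t_1)\ge Y(t_1)$.*

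*Proof.* Let $\ell(t)=X(t_2)+R/2-\gamma(t_2-t)$. We may assume that $\ell(t_2)<Y(t_2)$. Follow $\ell$ backwards until the time $s$ at which it meets $Y$, and put $s=t_1$ if it does not meet $Y$. On $[s,t_2]$,
$$\ell-X\ge R/2+\gamma(t_2-t),\qquad Y-\ell\ge\gamma(t-s).$$
Only the regions $x\le X$ and $x\ge Y$ contribute positively to (9). Since $\int e^{-|x-Y|/2}uv\,dx\to0$, the right side of (9) is at most
$$Ce^{-(\ell-X)/2}+o(1)\,e^{-(Y-\ell)/2},$$
where $o(1)$ refers to $t_1\to\infty$. Its time integral is at most $Ce^{-R/4}+o(1)$.

If $\ell(s)=Y(s)$, then $\int\theta(x-\ell)\,d\mu=\mathcal M_Y+o(1)$ at time $s$. This case occurs under the final hypothesis of the lemma. Otherwise the integral at time $t_1$ is at most
$$\mathcal M_Y+o(1)+Pe^{-R/4}+\mu\big(t_1,(X(t_1),Y(t_1))\big).$$
At time $t_2$ we have $\theta(x-\ell)\ge1-e^{-R/4}$ for $x>X(t_2)+R$. Subtracting the mass beyond $Y(t_2)$ completes the proof. ∎

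**Lemma 9.** *Suppose that a solution on $\mathbb R$ satisfies $\mu(t,(X(t)+R,\infty))\le Ce^{-R/4}$ for all $t\le0$ and $R\ge0$, where $\dot X\ge2\gamma$. Then $\operatorname{supp}\mu(t)\subset(-\infty,X(t)+R_1]$ for $t\le0$, with $R_1=R_1(C,\gamma,P)$.*

*Proof.* We have $u+v\le C'e^{-(x-X)/4}$. Follow backwards a particle lying beyond $X(t_0)+R_1$ at time $t_0\le0$. As long as it has moved by at most $1$, its speed is at most $C'e^{-(R_1-1+2\gamma(t_0-t))/4}$. For large $R_1$ it therefore never moves by more than $1$, and by (4) its weight changes by at most a factor $e$. Hence
$$\mu\big(t_0,(X(t_0)+R_1,\infty)\big)\le e\,\mu\big(t,(X(t_0)+R_1-1,\infty)\big),$$
and the right side tends to zero as $t\to-\infty$. ∎

A *front sequence* is a sequence $(t_k,x_k)$ with $t_k\to\infty$, $Y(t_k)-x_k\to\infty$ and
$$\lim_{R\to\infty}\limsup_{k\to\infty}\mu\big(t_k,(x_k+R,Y(t_k))\big)=0 .$$
By (4), bounded shifts in space and time preserve this property. A couple obtained as the limit of the translates along a front sequence is a *front couple*.

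A diagonal choice of the points $(t_k,x_k)$ gives two closure properties.

- A couple that is a limit of front couples is a front couple.
- If a limit along a front sequence satisfies the hypotheses of Proposition 6, then the couples in part (a) of that proposition are front couples.

**Proposition 10.** *If $E_Y<H$, a front couple exists.*

*Proof.* Take $\gamma<(H-E_Y)/7P$. There are hot points with $x\ge3\gamma t$ at arbitrarily late times. Otherwise $\int_{3\gamma t}^Yuv\,dx\le\gamma P/10$ for large $t$, and Lemma 7 with (15) would give $H-E_Y\le7\gamma P$.

Let $(t_k,x_k)$ maximise $x-2\gamma t$ over the compact set of hot points with $t\le k$. Then $t_k\to\infty$ and $x_k-2\gamma t_k\to\infty$. Also $Y(t_k)-x_k\to\infty$, because the velocities tend to zero on $Y$. For $t\le t_k$, no hot point lies to the right of the line $X(t)=x_k-2\gamma(t_k-t)$.

Apply Lemma 8 with $t_2=t_k+s$, where $s\le0$ is fixed. Let $t_1\to\infty$ so slowly that the last term can be omitted. We find that $(t_k,x_k)$ is a front sequence and that its limits satisfy the hypothesis of Lemma 9. Their momenta are nonzero, since the origin is hot. Proposition 6(a) then supplies a front couple. ∎

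## 5 Persistence of the leading couple

So far the leading couple has been seen only along a sequence of times. Between these times it may gain energy from faster waves behind it, and lose energy by shedding small waves. Small waves carry much less energy than mass. We therefore subtract a small multiple of the mass from the energy.

Let $E_0$ be the energy of some front couple, and put $\varepsilon=E_0/4$ and $T=8P/\varepsilon$. Let $\mathcal C$ be the compact set of couple states with $\mathcal M\le P$, $E\ge\varepsilon$ and $|q|\le1$. These couples have weights at least $2\varepsilon/P$, and $q$ advances by at least $8$ in time $T$. Choose $R_0$ so that they stay in $|x|\le R_0-2$ during $[0,T]$. For $L>0$ define
$$\eta=Pe^{2R_0-L},\qquad\Lambda(t,x)=\int_{(x-L,\infty)}\big[(v-\eta)\,dm+(u-\eta)\,dn\big].$$

**Lemma 11.** *For each sufficiently large $L$ there is a vague neighbourhood $\mathcal N$ of $\mathcal C$ such that every solution starting in $\mathcal N$ satisfies $\Lambda(T,d)\ge\Lambda(0,0)$ for all $d\in[1,R_0]$.*

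*Proof.* By (4), a solution starting in $\mathcal C$ is a couple. By Lemma 1 we can thus choose $\mathcal N$ so that, throughout $[0,T]$:

- **(N1)** $u+v\le\eta$ on $[-L,R_0-L]$;
- **(N2)** the particles of each type that start in $|x|\le R_0$ carry energy at least $\varepsilon/2$.

Divide the particles at $a=-L$, as in Lemma 3. By (7), (N2) and Lemma 2, the energy $\int v\,dm+\int u\,dn$ of the front group increases by at least $ce^{-L}\rho$. By Lemma 3 and (N1), its mass increases by at most $C\eta\rho$. The constants $c,C$ do not depend on $L$. For large $L$ we have $ce^{-L}\ge C\eta^2$ and $\eta T\le1$.

Hence the integral defining $\Lambda$, taken over the moving front group, does not decrease. The two particles that start at $-L$ move by at most $1$. At time $T$, the front group therefore consists of everything beyond $d-L$ and some particles in $[-L,d-L]$. By (N1), discarding the latter does not decrease the integral. ∎

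**Proposition 12.** *If $E_Y<H$, there are $\mathcal M,E>0$ and a Lipschitz curve $X$, with $\inf\dot X>0$ and $X/t\to c(\mathcal M,E)$, such that the following holds. For every $t_k\to\infty$, the points $(t_k,X(t_k))$ form a front sequence, and all its limits are couples of mass $\mathcal M$ and energy $E$.*

*Proof.* **Step 1: good points.** Let $C_0$ be the constant of Proposition 6 for the lower bound $\varepsilon/2$. Take $L$ so large that:

- Lemma 11 holds for $L$ and for $L+1$;
- $\eta\le E_0/P$ and $\eta C_0<2$;
- couples with $|q|\le1$ and $E\ge\varepsilon/2$ lie in $|x|<L$.

Shrink $\mathcal N$ so that every solution starting in it satisfies
$$m\big(T,[d-1,d+1]\big)\ge\varepsilon/P\quad\text{for some }d\in[7,R_0].\tag{16}$$
Now define hot points using a number $\gamma$ with $2\gamma\le\min(7/T,\inf\dot Y)$. Choose $R'\ge R_0$ so that the states in $\mathcal C$ have $u+v\le e^{-PT}\gamma/20$ for $x\ge R'$.

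Call $(t,x)$ *good* if the state at time $t$, centred at $x$, lies in $\mathcal N$, and there is no hot point in $[t,t+T]\times[x+R',\infty)$. The *successor* of a good point is $(t+T,x+d)$, with $d$ chosen as in (16).

Consider a front sequence whose limit is a couple with $|q(0)|\le1$. It has two properties.

- **(F1)** If $E\ge\varepsilon$, its terms are eventually good. Indeed, at time $t_k$ we eventually have $u+v<e^{-PT}\gamma/10$ on $[x_k+R',Y(t_k+T)]$. By (6), the velocities grow by at most a factor $e^{PT}$ in time $T$.
- **(F2)** If $E\ge\varepsilon/2$, then $\Lambda(t_k,x_k)\to(2E-\eta\mathcal M)+(2E_Y-\eta\mathcal M_Y)$. This follows from the definitions of a cut and of a front sequence.

**Step 2: chains.** Call $2E-\eta\mathcal M$ the *value* of a couple, and let $\Lambda^*$ be the supremum of the values of front couples. Then $\Lambda^*\ge E_0$. By compactness and the first closure property, the supremum is attained. Any couple of value $\Lambda^*$ has $E\ge2\varepsilon$.

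Take a front sequence $(t_k,x_k)$ for a maximiser with $q(0)=0$. Starting at $(t_k,x_k)$, form the chain of successors, stopping at the first point that is not good. By Lemma 11, $\Lambda$ is nondecreasing along each chain.

Join the points of the $k$-th chain by a piecewise linear curve $X^k$. At good points $u+v$ is bounded below, by (N2), whereas it tends to zero on $Y$. By continuity, $Y-X^k\to\infty$ uniformly as $k\to\infty$. Apply Lemma 8 to $X^k+R'$ with $t_1=t_k$. Its last term tends to zero. Thus any choice of chain points with $k\to\infty$ is a front sequence.

**Step 3: the chains do not stop.** Suppose that, along a subsequence, the $k$-th chain stops after $j_k$ steps. Let $U$ be a limit of the translates centred at the last points.

If $j_k$ is bounded, $U$ is a translate of the maximiser. By (16) its $m$-atom lies in $[-1,1]$ at time $0$, which contradicts (F1).

So we may assume that $j_k\to\infty$. Let $X$ be a limit of the translated curves $X^k$. By Lemmas 8 and 9, the support of $U$ lies to the left of $X(t)+R'+R_1$ for $t\le0$. By (N2), at each time $-iT$ with $i\ge1$ both types carry energy at least $\varepsilon/2$ within $R_0$ of $X$. As $|v_x|\le v$ and $|u_x|\le u$, the velocities are bounded below between $X-R_0$ and the right end of the support. Therefore $G$ and $\tilde G$ are bounded below.

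Proposition 6 gives a couple $\Psi_+$ as $t\to+\infty$, and a couple $\Psi_-$ along a subsequence of the times $-iT$, with $E_-\ge\varepsilon/2$. We compare their values.

- By a diagonal choice, $\Psi_-$ is a limit along chain points with $k\to\infty$, after centring at $X$. By (16), (F2) and the monotonicity of $\Lambda$, its value is at least $\Lambda^*$.
- The couple $\Psi_+$ is a front couple, so its value is at most $\Lambda^*$.

Proposition 6(c) now gives
$$0\ge2(E_+-E_-)-\eta(\mathcal M_+-\mathcal M_-)\ge(2-\eta C_0)(E_+-E_-).\tag{17}$$
Hence $E_+=E_-$, and $U$ is a couple of value $\Lambda^*$. By (16), $U(0)\in\mathcal C$. This again contradicts (F1).

**Step 4: convergence.** Fix a large $k$, so that the chain is infinite, and put $X=X^k$. Extend it linearly to earlier times. We have $X(t)-\gamma t\to\infty$. So Lemma 8 applies with its last term omitted and with $t_1\to\infty$ slowly. Every sequence $(s_i,X(s_i))$ with $s_i\to\infty$ is therefore a front sequence.

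Let $U$ be a limit along points of this chain. The support bound of Step 3 now holds at all times. Thus both $\Psi_-$ and $\Psi_+$ are limits along points of the chain. Since $\Lambda$ converges along the chain, (F2) shows that their values are equal. By (17), $U$ is a couple.

The value of $U$ does not depend on the sequence. It is at least $\Lambda^*-o(1)$ as $k\to\infty$, so $U(0)\in\mathcal C$ if $k$ was chosen large. The states along the chain therefore approach $\mathcal C$, and Lemma 11 with $L+1$ applies to all late steps. It follows that $2E-(\eta/e)\mathcal M$ is also the same for all limit couples. Hence $\mathcal M$ and $E$ are the same for all of them.

Finally, a couple stays within a bounded distance of uniform motion. For each fixed $i$ and all late chain times $t$, we thus have
$$|X(t+iT)-X(t)-c(\mathcal M,E)\,iT|\le C,$$
with $C$ independent of $i$. Therefore $X/t\to c(\mathcal M,E)$. ∎

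## 6 The train of couples

We now prove Theorem 1, starting from the cut $Y_0$. If $E_{Y_{j-1}}<H$, Proposition 12 gives $X_j$, $\mathcal M_j$ and $E_j$.

All limits along $X_j$ are couples, so the mass in $[X_j-R,X_j-C]$ tends to zero for some constant $C$ and every $R$. We can therefore choose $\kappa(t)\to\infty$, with $0\le\dot\kappa\le\frac12\inf\dot X_j$ and $\kappa/t\to0$, so slowly that the mass in $[X_j-2\kappa,X_j-C]$ tends to zero. Then $Y_j=X_j-\kappa$ is a cut, with
$$c_{Y_j}=c_j,\qquad\mathcal M_{Y_j}=\sum_{i\le j}\mathcal M_i,\qquad E_{Y_j}=\sum_{i\le j}E_i .$$
We stop if $E_{Y_j}=H$. The construction gives (i), (ii) and $\sum\mathcal M_j\le P$.

If the process never stops, then $E_j\to0$, and $c_j\to0$ by (3). Lemma 7 gives $H-E_{Y_j}\le2Pc_j\to0$. This proves (iii).

For (iv), restrict $(m,n)$ to $(Y_j,Y_{j-1})$ and centre it at $X_j$. The result is tight and approaches a compact set of couple states with parameters $(\mathcal M_j,E_j)$. Choose a nearest such state at each time. Convolution with $K$ turns narrow convergence of measures into convergence in $H^1$. So, for fixed $k$, the velocities generated by the mass beyond $Y_k$ differ by $o(1)$ in $H^1$ from those of the first $k$ couples.

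The terms with $j>k$ have norm $O(\sum_{j>k}\mathcal M_j)$. The mass to the left of $\beta t/2$ contributes $o(1)$ on $(\beta t,\infty)$. It remains to show that the mass in $(\beta t/2,Y_k)$ tends to zero.

If $J=\infty$, this interval is eventually empty once $c_k<\beta/2$.

If $J<\infty$, take $k=J$. The energy to the left of $Y_J$ tends to zero. At a hot point, both momenta have a definite mass within a bounded distance, and hence a definite energy. So for any $\gamma$ there are no hot points at late times. Apply Lemma 8 with $\gamma$ small, $X=\beta t/4$, $R=\beta t_2/4$, and $t_1\to\infty$ slowly. This proves (iv). ∎

## 7 The $(M,N)$-peakon solutions

We now prove Theorem 2. Let $\zeta_j$ be the position of the rightmost peak, of either type, whose index is at least $j$. Put $f_1=0$ and $f_j=e^{\zeta_j-q_{j-1}}$ for $j>1$, with $f_j=0$ if no such peak exists.

Let $j\le\min(M,N)$. Assume inductively that $q_i-r_i$ is bounded for $i<j$, and that $f_j$ is integrable and tends to zero. The first $j-1$ pairs then induce velocities $O(f_j)$ at the remaining peaks.

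**The next pair stays together.** Let $h=m_jn_jK(q_j-r_j)$. In (5), the peaks of index greater than $j$ contribute nonnegative terms. Thus $\frac d{dt}\log h\ge-Cf_j$, and $h$ has a positive limit. Consequently $m_j$, $n_j$ and $\dot q_j$ are bounded below, and $q_j-r_j$ is bounded.

By Theorem 1(i) and (iii), a pair with energy bounded below stays within a bounded distance of one of the curves $X_i$. Hence all limits centred at $q_j$ are couples.

**The other peaks fall behind.** Suppose that $j<M$. Define $\tau$ and $\chi$ as in Section 3, with $q=q_j$, and put
$$\tau_*=\tau(q_{j+1}),\qquad D=m_j\,v(q_j)\big(1-e^{-\lambda\tau_*}\big).$$
By (6),
$$\frac d{dt}\log D=\frac{(A-B)(q_j)}{v(q_j)}-\frac\lambda{e^{\lambda\tau_*}-1}\int_{q_{j+1}}^{q_j}\frac{A-B}{v^2}\,dy .$$
For $y\in(q_{j+1},q_j)$,
$$\frac{A(y)}{v(y)}\le e^{2(q_j-y)}\frac{A(q_j)}{v(q_j)}\le\frac1{\chi(y)}\frac{A(q_j)}{v(q_j)},\qquad\text{while}\qquad\int_{q_{j+1}}^{q_j}\frac{dy}{\chi v}=\frac{e^{\lambda\tau_*}-1}\lambda .$$
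The terms containing $A$ therefore have a nonnegative sum. Since $B\ge0$ and $B(q_j)=O(f_j)$, we get $\frac d{dt}\log D\ge-Cf_j$. So $D$ has a positive limit, and $q_j-q_{j+1}$ is bounded away from zero.

Suppose that this gap stays bounded along some sequence of times tending to infinity. In the limit we obtain a couple and an $m$-particle $x(t)<q(t)$ for which $E(1-e^{-\lambda\tau(x)})$ is constant. For a couple, $A=0$ on $(x,q)$. The constancy of $\tau(x)$ then forces $B=0$ there.

Thus $r$ never enters $(x,q)$, and $\sigma(q,r)=-1$ at almost every time when $r=q$. By continuity, $\sigma(q,r)$ is constantly $1$ or constantly $-1$. The weight of the $m$-atom then has derivative $\pm E$ for all time, which is impossible.

Hence $q_j-q_{j+1}\to\infty$. In the same way $r_j-r_{j+1}\to\infty$ if $j<N$. Thus $f_{j+1}\to0$.

**The interaction is integrable.** Put
$$W=\sum_{a>j}m_ae^{q_a-q_j}+\sum_{b>j}n_be^{r_b-q_j}.$$
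For large $t$, (4) gives $\frac d{dt}(m_j+n_j)\ge cW-Cf_j$. The mass is bounded, so $W$ is integrable.

Write $f=f_{j+1}$, and suppose that peaks of index greater than $j$ exist. Then
$$\dot\zeta_{j+1}\le(u+v)(\zeta_{j+1})\le\frac W{2f}+Cf .$$
Since $\dot q_j\ge c$, it follows that
$$\dot f\le\tfrac12W+Cf^2-cf\le\tfrac12W-\tfrac c2f$$
for large $t$. So $f$ is integrable, and the induction is complete.

**The unpaired peakons.** The $\min(M,N)$ pairs form distinct couples, in the stated order. There are no other couples, because one type has been exhausted. Theorem 1 gives the limits asserted for the pairs.

Suppose that $M>N$, and put $f=f_{N+1}$. We have $v\le Cf$ on $x\le q_{N+1}$, so $q_{N+1}$ is bounded. Since $\dot q_N\ge c$, this gives $f\le Ce^{-ct}$. By (4) and $|v_x|\le v$, the remaining positions, the logarithms of their weights and the logarithms of their gaps all have derivatives $O(e^{-ct})$. They therefore converge exponentially fast. The case $N>M$ is symmetric. ∎

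## 8 Conclusions and discussion

Waltzing couples, including the CH peakon as a degenerate case, are the only travelling structures that survive in the nonnegative CCCH flow. They carry all of the energy. Any remaining momentum has zero asymptotic speed. Peakons cannot form from smooth nonnegative data in finite time, by (4), but Theorem 1 shows that they always form in infinite time.

**Outstanding problems.** The following questions are not settled here.

1. We have shown that $c_j\ge c_{j+1}$ and that consecutive couples separate. We have not excluded equal speeds, nor proved that the phases of the couples converge.
2. For general data, is $J$ the smaller of the cardinalities of the supports of $m(0)$ and $n(0)$?
3. Are solutions unique when atoms of the two types meet with equal velocities? Our theorems do not depend on the answer.
4. The estimates use positivity and the factorisation of the exponential kernel. Momenta that change sign, and the compactons of [1], will need other arguments.
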